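\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbq}{\mathbb Q}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbp}{\mathbb P}
\newcommand{\KR}{K_{\mathbb R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\title[Waring's Problem for Rational Functions]{Waring's Problem for Rational Functions with Rational Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $K$ is a number field and $f\in K(x)$ is nonconstant with all its poles in $\bbp^1(K)$, then every element of $K$ is a sum of a bounded number of values of $f$ if and only if $f$ is unbounded above and below at each real place. No subtractions are used, and the number and the orders of the poles are arbitrary. Without the condition at the real places, we determine the sums of $n$ values for all large $n$, apart from a margin of bounded width. We also treat functions with one pair of imaginary poles, and we solve the problem for all functions of degree $3$.
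\end{abstract}

\maketitle

\section{Introduction}

Waring's problem for a rational function asks which numbers are sums of a fixed number of its values. To make this precise, let $K$ be a number field and let $f\in K(x)$ be nonconstant. Let $f(K)$ be the set of values of $f$ at the elements of $K$ that are not poles, and put
\[
nf(K):=\{y_1+\cdots+y_n\mid y_1,\ldots,y_n\in f(K)\}.
\]
Following \cite{IL20}, we call $f(K)$ a \emph{base} if $nf(K)=K$ for some $n$.

There are local obstructions of two kinds. If $f$ has no pole over some nonarchimedean completion of $K$, then all sums of its values lie in a bounded subset of that completion. This does not happen when $f$ is \emph{split}, by which we mean that all its poles belong to $\bbp^1(K)$. Next, a real embedding $\sigma$ of $K$ gives a function $f^\sigma\in\bbr(x)$, and each $c\in nf(K)$ satisfies
\begin{equation}\label{EQreal}
n\inf f^\sigma\le\sigma(c)\le n\sup f^\sigma .
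\end{equation}
Here the infimum and the supremum are taken over the real numbers that are not poles, and they may be infinite.

The case of polynomials goes back to Hilbert \cite{Hil09}, Kamke \cite{Kam21}, and Siegel \cite{Sie21}. The problem for rational functions was posed by Poonen \cite{Poo04}. For split $f$ he solved its easier variant, in which subtractions are allowed: we have $nf(K)-nf(K)=K$ for large $n$. For sums alone, he proved that $f(K)$ is a base if $f$ is split and has at most three poles, all of them simple. The cases of more poles and of multiple poles were left open, as was the question of a local--global principle for large $n$. Im and Larsen \cite{IL20} later studied the problem over $\bbq$. They solved it for polynomials, for odd Laurent polynomials, and for functions of degree $2$; for general Laurent polynomials they obtained the easier variant. We know of no further results on sums without signs.

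In this paper we settle the problem for all split functions.

\begin{theorem}\label{thm1}
Let $f\in K(x)$ be nonconstant and split. Then the following statements are equivalent:

(a) The set $f(K)$ is a base.

(b) For each real embedding $\sigma$ we have $\inf f^\sigma=-\infty$ and $\sup f^\sigma=+\infty$.

(c) There exist nonconstant $g_1,\ldots,g_N\in K(t)$ such that
\[
f(g_1(t))+\cdots+f(g_N(t))=t .
\]
\end{theorem}

A real function is unbounded in both directions near a real pole of odd order. Thus we get:

\begin{cor}\label{cor1}
Let $f\in K(x)$ be nonconstant and split. If $f$ has a pole of odd order (e.g., if its poles are simple), or if $K$ is totally imaginary, then $f(K)$ is a base.
\end{cor}

When (b) fails, the Inequalities (\ref{EQreal}) are sufficient up to a constant that does not depend on $n$.

\begin{theorem}\label{thm2}
Let $f\in K(x)$ be nonconstant and split. There exist constants $N$ and $C$ such that, for all $n\ge N$, the set $nf(K)$ contains every $c\in K$ that satisfies
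\[
n\inf f^\sigma+C\le\sigma(c)\le n\sup f^\sigma-C
\]
for all real embeddings $\sigma$. In particular, if $K=\bbq$ and $f$ is unbounded above, then all sufficiently large rational numbers belong to $Nf(\bbq)$.
\end{theorem}

The plan of finding an identity in $K(t)$ by cancelling poles, and then specializing it, is due to Poonen \cite{Poo04}. Without subtractions a new difficulty appears. If $K=\bbq$ and $f\ge0$, as for $f=x^2+x^{-2}$, then a real pole of one summand $f(g_i)$ can never be cancelled by the others. So we work with poles that are not real, and hence not rational. Define the following sets:
\[
\cC=\cC_f:=\Big\{c+\sum_{i=1}^m\lambda_if(g_i)\ \Big|\ c\in K,\ m\ge0,\ \lambda_i\in\bbq_{\ge0},\ g_i\in K(t)\setminus K\Big\},
\]
\[
\cB:=\{F\in K(t)\mid F(\infty)\ne\infty,\ F^\sigma\text{ has no real pole for any real }\sigma\}.
\]
The first is a convex cone over $\bbq$ and the second is a $K$-vector space. Both theorems above are deduced from the next one.

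\begin{theorem}\label{thm3}
If $f\in K(x)$ is nonconstant and split, then $\cB\subset\cC_f$.
\end{theorem}

For $f=x^k$ this follows from known results on sums of powers in fields (see \cite{Bec79} and \cite{Ell13}). As in the existence proofs for Hilbert's identities (see \cite{Hil09} and \cite[Lemma 1]{Ell13}), we obtain positive rational coefficients by convexity. We combine convexity with three reductions, each of which adds an element of $\cC$ to a given function. The first moves all poles into a fixed bounded region away from the real line. The second bounds their degrees over $K$. The third repeatedly halves the denominators, viewed as points of a lattice, while it shrinks the numerators. What remains is an arbitrarily small element of one fixed finite dimensional space, and this forces that space to lie in $\cC$.

We do not solve the problem for general functions that are not split. However, one pair of irrational poles can be removed by averaging.

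\begin{theorem}\label{thm4}
Let $f\in K(x)$ be nonconstant. Then the following properties hold:

(a) Suppose that $f$ has at least one pole in $\bbp^1(K)$ and exactly two poles outside $\bbp^1(K)$, and that these two generate a totally imaginary extension of $K$. Then the conclusions of Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3} hold for $f$.

(b) If $\deg f=3$, then $f(K)$ is a base if and only if $f$ has a pole in $\bbp^1(K)$.
\end{theorem}

Section \ref{S2} collects facts about cones and the basic relation in $\cC$. The first two reductions are made in Section \ref{S3} and the third in Section \ref{S4}. Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Section \ref{S5}, and Theorem \ref{thm4} in Section \ref{S6}. Section \ref{S7} lists some remaining questions.

\medskip
\noindent{\bf Additional notations.} For a finite dimensional $\bbq$-vector space $E$, let $E_\bbr:=E\otimes_\bbq\bbr$. We give $E$ the topology induced from $E_\bbr$, in which it is dense. Linear forms on $E_\bbr$ are real valued and $\bbr$-linear. The ring $\KR$ is the product of the archimedean completions of $K$, and each embedding $\sigma:K\to\bbc$ extends to it. For $u\in\KR[t]$, let $\|u\|$ be the largest absolute value of a coefficient of one of the polynomials $u^\sigma$. Let $\cO_K$ be the ring of integers of $K$. An element $y\in K$ is totally positive if $\sigma(y)>0$ for all real $\sigma$; this is no condition if $K$ is totally imaginary.

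\section{On cones}\label{S2}

\begin{lemma}\label{cone}
Let $E$ be a finite dimensional $\bbq$-vector space, with a norm on $E_\bbr$, and let $X\subset E$.

(a) Suppose that $X$ is finite, that $\delta>0$, and that each linear form of norm $1$ takes a value $\ge\delta$ on $X$. Then each $y\in E$ can be written as $\sum_{x\in X}\lambda_xx$ with $\lambda_x\in\bbq_{\ge0}$ and $\sum\lambda_x\le2\|y\|/\delta$.

(b) If no nonzero linear form is nonnegative on $X$, then each element of $E$ is a linear combination of elements of $X$ with coefficients in $\bbq_{\ge0}$.
\end{lemma}

\begin{proof}
(a) By the separation theorem, the convex hull of $X$ contains the closed ball of radius $\delta$ about $0$. For $y\ne0$ choose a rational $\rho$ between $\|y\|/\delta$ and $2\|y\|/\delta$. By Carath\'eodory's theorem, $y/\rho$ is a convex combination of affinely independent points of $X$. The coefficients form the unique solution of a rational linear system, so they are rational.

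(b) Each nonzero linear form is positive at some point of $X$. As the linear forms of norm $1$ form a compact set, part (a) applies to a finite subset of $X$.
\end{proof}

\begin{defn}
A polynomial $u\in\KR[t]$ is \emph{definite of degree $n$} if every $u^\sigma$ has degree $n$, and $u^\sigma$ has no real root whenever $\sigma$ is real.
\end{defn}

This is an open condition on polynomials of degree at most $n$. If $u$ is definite, then $\KR[t]/(u)$ is a product of rings of the form $\bbc[z]/(z^i)$. The exponential map of such a ring is onto its units. Hence:
\begin{equation}\label{EQunits}
\text{the unit group of $\KR[t]/(u)$ is dense, connected, and divisible.}
\end{equation}

For $u\in K[t]$ of degree $n$ and $l\ge0$, let
\[
E_l(u):=\{v/u^l\mid v\in K[t],\ \deg v\le ln\}.
\]
So $K=E_0(u)\subset E_1(u)\subset\cdots$, and these spaces lie in $\cB$ if $u$ is definite. We have $E_l(u)+E_l(u')\subset E_l(uu')$, with equality if $u$ and $u'$ are coprime. For a definite $u\in\KR[t]$ we define $E_l(u)_\bbr$ by the same formula with $v\in\KR[t]$.

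\begin{lemma}\label{positive}
Let $u\in\KR[t]$ be definite of degree $n\ge1$, and let $b_1,\ldots,b_m\in K^\times$. Let $\Lambda$ be a linear form on $E_m(u)_\bbr$ that vanishes on $\KR$. If
\[
\Lambda\Big(\sum_{l=1}^mb_l(w/u)^l\Big)\ge0
\]
for all sufficiently small $w\in\KR[t]$ of degree less than $n$, then $\Lambda=0$.
\end{lemma}

\begin{proof}
We show by induction on $l$ that $\Lambda$ vanishes on $E_l(u)_\bbr$. This holds for $l=0$; assume it for $l-1$. Replace $w$ by $\epsilon w$, divide by $\epsilon^l$, and let $\epsilon\to0^+$. We get $\Lambda(b_lw^l/u^l)\ge0$ for all $w$ of degree less than $n$. The map $v/u^l\mapsto v$ identifies $E_l(u)_\bbr/E_{l-1}(u)_\bbr$ with $\KR[t]/(u)$, and by (\ref{EQunits}) the classes of the $b_lw^l$ are dense in this ring. So $\Lambda$ is nonnegative on $E_l(u)_\bbr$, and therefore vanishes on it.
\end{proof}

From here to the end of Section \ref{S4}, $f$ is nonconstant and split, and $k$ is the largest order of a pole of $f$. The cone $\cC$ does not change if we replace $f$ by $f\circ\gamma$ with $\gamma\in PGL_2(K)$. So we can assume that
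\[
f=P+r,\qquad P\in K[x],\quad\deg P=k,\qquad r=\sum_{j=1}^d\sum_{l=1}^k\frac{c_{jl}}{(x-a_j)^l},
\]
where $a_1,\ldots,a_d\in2\cO_K$. We allow the $c_{jl}\in K$ to be zero, so we can also assume that $d\ge1$.

For an odd positive integer $A$, write
\[
A_j:=A+a_j,\qquad P(x-A)=\sum_{l=0}^kb_lx^l .
\]
Each $b_l=P^{(l)}(-A)/l!$ is a polynomial in $A$ of degree exactly $k-l$. Hence there exist $\delta_0>0$ and $A_*$ such that for $A\ge A_*$ and for all $l$, $j$, and $\sigma$ we have
\begin{equation}\label{EQA}
|\sigma(b_l)|\ge\delta_0,\qquad|\sigma(A_j)|\ge A/2 .
\end{equation}

\begin{lemma}\label{relation}
For odd $A\ge A_*$ there exist $\varepsilon_{jl}\in K$, with $\|\varepsilon_{jl}\|\to0$ as $A\to\infty$, that have the following property. If $u,w\in K[t]$ are such that $u$ and all $u_j:=u-w/A_j$ are nonzero, then
\[
\sum_{l=1}^kb_l\Big(\frac wu\Big)^l\in\cC+\sum_{j=1}^d\sum_{l=1}^k\varepsilon_{jl}\Big(\frac w{u_j}\Big)^l .
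\]
\end{lemma}

\begin{proof}
Take $\varepsilon_{jl}:=-\sum_{i=l}^k\binom ilc_{ji}(-A_j)^{-i}A_j^{-l}$. If $w/u$ is constant, then both sums in the statement are constant. Otherwise let $g:=w/u-A$. We have
\[
\frac1{g-a_j}=-\frac u{A_ju_j}=-\frac1{A_j}\Big(1+\frac w{A_ju_j}\Big).
\]
So the first sum minus the second differs from $P(g)+r(g)=f(g)$ by a constant.
\end{proof}

\section{Positions and degrees of poles}\label{S3}

\begin{defn}
A polynomial $u\in\KR[t]$ is \emph{confined} if it is monic and all roots of all $u^\sigma$ lie in the set
$\Delta:=\{z\in\bbc\mid|z|<3,\ |\operatorname{Im}z|>1\}$.
\end{defn}

This is an open condition on monic polynomials of a given degree. Confined polynomials are definite, their products and monic factors are confined, and $t^2+a$ is confined for $1<a<9$.

Let $\cU_n$ be the sum of $K$ and of the spaces $E_k(u)$ with $u\in K[t]$ irreducible, confined, and of degree at most $n$. Let $\cU:=\bigcup_n\cU_n$. If $u\in K[t]$ is confined and squarefree, and its irreducible factors have degrees at most $n$, then $E_k(u)\subset\cU_n$.

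\begin{lemma}\label{dense}
Let $u\in K[t]$ be monic and definite of even degree $n>0$, and let $\cA:=K[t]/(u^k)$. Consider the pairs of confined polynomials $v,v'\in K[t]$ such that $\deg v=\deg v'+n$ and $vv'$ is squarefree and coprime to $u$. Then the classes of the quotients $v/v'$ are dense in $\cA_\bbr$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\cA_\bbr^\times$ be the group of the classes $v/v'$, where $v,v'\in\KR[t]$ are confined, of equal degrees, and invertible modulo $u$. Reduction modulo $u^k$ is a homeomorphism from the monic polynomials of degree $kn$ onto $\cA_\bbr$. As $kn$ is even, the confined ones form a nonempty open set. By (\ref{EQunits}) applied to $u^k$, the image of this set meets $\cA_\bbr^\times$. So $\Gamma$ is an open subgroup of the connected group $\cA_\bbr^\times$, and thus $\Gamma=\cA_\bbr^\times$.

Choose a rational $a\in(1,9)$ with $t^2+a$ coprime to $u$. Multiplying by $(t^2+a)^{n/2}$, we see that each unit of $\cA_\bbr$ is a quotient $v/v'$ of confined polynomials in $\KR[t]$ that are invertible modulo $u$ and satisfy $\deg v=\deg v'+n$. These conditions persist under small perturbations of the lower coefficients. So we can approximate $(v,v')$ by pairs over $K$ for which $vv'$ has nonzero discriminant. As the units are dense, the lemma follows.
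\end{proof}

\begin{prop}\label{move}
We have $\cB\subset\cC+\cU$.
\end{prop}

\begin{proof}
Each element of $\cB$ lies in $E_k(u)$ for some $u$ as in Lemma \ref{dense}. The map $\pi:E_k(u)\to\cA$ that sends $G$ to the class of $u^kG$ is surjective and has kernel $K\subset\cC$. By Lemma \ref{cone} (b), it suffices to show that a linear form $\Lambda$ on $\cA_\bbr$ is zero if it is nonnegative on $\pi\bigl(E_k(u)\cap(\cC+\cU)\bigr)$.

Let $(v,v')$ be a pair as in Lemma \ref{dense}. For a large integer $s$, put
\[
g:=\frac{sv}{uv'},\qquad v_j:=\frac{sv-a_juv'}{s-a_j}.
\]
Each $v_j$ is monic of the same degree as $v$, and $v_j\to v$ as $s\to\infty$. So $v_j$ is confined and squarefree for large $s$. As $(g-a_j)^{-1}\in E_1(v_j)$, we get $r(g)\in\cU$. Moreover,
\[
P(g)\in E_k(uv')=E_k(u)+E_k(v'),
\]
and $E_k(v')\subset\cU$. Write $P(g)=G+G'$ accordingly. Then
\[
G=f(g)-r(g)-G'\in\cC+\cU,
\]
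so $\Lambda(\pi(G))\ge0$. Now $\pi(G)$ is the class of $u^kP(g)$. Hence $s^{-k}\pi(G)$ tends to the class of $b(v/v')^k$, where $b$ is the leading coefficient of $P$. By Lemma \ref{dense} it follows that $\Lambda(bh^k)\ge0$ for all $h\in\cA_\bbr$. These elements are dense by (\ref{EQunits}), so $\Lambda=0$.
\end{proof}

We next lower the degrees of the poles. Small factors are forced by congruences, a device familiar from index calculus algorithms.

\begin{prop}\label{degree}
We have $\cU\subset\cC+\cU_{2d}$.
\end{prop}

\begin{proof}
Let $u\in K[t]$ be irreducible and confined of degree $n>2d$. By induction it suffices to prove that $E_k(u)\subset\cC+\cU_{n-1}$. Fix an odd $A\ge A_*$.

Over each archimedean completion of $K$, the polynomial $u$ has simple roots, and hence it has $d$ pairwise coprime monic quadratic factors. Simple roots vary continuously with the coefficients. So, in the space of $w\in\KR[t]$ of degree less than $n$, there is an open ball $O$ about $0$ with the following properties. For $w\in O$, the polynomials $u_j=u-w/A_j$ are confined and have simple roots, and there exist pairwise coprime monic quadratics $q_1,\ldots,q_d\in\KR[t]$ with $q_j\mid u_j$.

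Let $O'$ be the set of $w\in O\cap K[t]$ for which each $u_j$ has a quadratic factor in $K[t]$. We check that $O'$ is dense in $O$. Given pairwise coprime monic quadratics $q_1,\ldots,q_d$, let $\rho$ be the unique polynomial of degree less than $2d$ with $\rho\equiv A_ju\pmod{q_j}$ for all $j$. For $z\in\KR[t]$ of degree less than $n-2d$, put
\[
\Phi(q_1,\ldots,q_d,z):=\rho+zq_1\cdots q_d .
\]
The map $\Phi$ is continuous on an open set, and each $w\in O$ is one of its values. Approximating the arguments by polynomials over $K$, we obtain elements of $O'$ that tend to $w$.

For $w\in O'$ each $u_j$ is confined, squarefree, and reducible over $K$, so $E_k(u_j)\subset\cU_{n-1}$. Lemma \ref{relation} gives
\[
\sum_{l=1}^kb_l(w/u)^l\in\cC+\cU_{n-1}.
\]
A linear form on $(E_k(u)/K)_\bbr$ that is nonnegative on these sums for $w\in O'$ is so for all $w\in O$, and hence it is zero by Lemma \ref{positive}. We conclude by Lemma \ref{cone} (b).
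\end{proof}

\section{Heights of denominators}\label{S4}

Let $D:=4d$. Let $V_l$ be the space of polynomials in $K[t]$ of degree at most $lD$, let $V:=V_1$, and let $L:=V\cap\cO_K[t]$. We give $\mathbf V:=V_1\oplus\cdots\oplus V_k$ the maximum norm. For $\mathbf y=(y_1,\ldots,y_k)\in\mathbf V$ and nonzero $u\in V$, put
\[
\langle\mathbf y,u\rangle:=\sum_{l=1}^k\frac{y_l}{u^l}.
\]

The closure $\Omega_0\subset V_\bbr$ of the set of confined polynomials of degree $D$ is compact. As the closure of $\Delta$ does not meet $\bbr$, the elements of $\Omega_0$ are definite of degree $D$. We fix $\eta\in(0,\frac12]$ such that the same is true for the closed $\eta$-neighborhood $\Omega$ of $\Omega_0$ in $V_\bbr$.

The data in the next lemma do not depend on $A$.

\begin{lemma}\label{uniform}
There exist a finite set $W\subset L$ and a constant $C_1$ with the following property. Let $u\in V$ be a positive rational multiple of an element of $\Omega$, let $\xi$ be a coset of $2L$ in $L$, and let $\mathbf y\in\mathbf V$. Then there exist $\lambda_w\in\bbq_{\ge0}$, for $w\in W\cap\xi$, such that $\sum_w\lambda_w\le C_1\|\mathbf y\|$ and
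\[
y_l-\sum_{w\in W\cap\xi}\lambda_ww^l\in Ku^l\qquad(l=1,\ldots,k).
\]
\end{lemma}

\begin{proof}
Fix a $\bbq$-basis $\Theta$ of $K$. For $u\in\Omega$, let $X(u)\subset\mathbf V_\bbr$ be the finite set of vectors that have $\pm\theta u^l$ in one position $l$, with $\theta\in\Theta$, and zero in the other positions. Let $Y(\xi):=\{(w,w^2,\ldots,w^k)\mid w\in\xi\}$.

We claim that no nonzero linear form $(\Lambda_1,\ldots,\Lambda_k)$ on $\mathbf V_\bbr$ is nonnegative on $X(u)\cup Y(\xi)$. Suppose one is, and let $m$ be the largest index with $\Lambda_m\ne0$. Then $\Lambda_m$ vanishes on $\KR u^m$. Each $w\in V_\bbr$ is a limit of vectors $w_s/s$, with $w_s\in\xi$ and $s\to\infty$. Dividing the inequality $\sum_l\Lambda_l(w_s^l)\ge0$ by $s^m$, we get $\Lambda_m(w^m)\ge0$. In particular, $\Lambda_m((u+w)^m)\ge0$ for all $w\in V_\bbr$. So the form $v/u^m\mapsto\Lambda_m(v)$ on $E_m(u)_\bbr$ satisfies the hypotheses of Lemma \ref{positive}, with the coefficients $\binom m1,\ldots,\binom mm$. Thus $\Lambda_m=0$, a contradiction.

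Therefore, for each $\xi$, each $u\in\Omega$, and each linear form $\Lambda$ of norm $1$, the form $\Lambda$ is positive at some point of $X(u)\cup Y(\xi)$. The pairs $(u,\Lambda)$ form a compact set, the points of $X(u)$ depend continuously on $u$, and there are finitely many $\xi$. So there exist $\delta>0$ and a finite set $W\subset L$ such that $\Lambda$ always takes a value $\ge\delta$ on $X(u)$ or at some $(w,\ldots,w^k)$ with $w\in W\cap\xi$.

The conclusion of the lemma is unchanged if $u$ is multiplied by a positive rational number. So we can assume that $u\in\Omega\cap V$. Then $X(u)\subset\mathbf V$, and Lemma \ref{cone} (a) gives the result with $C_1:=2/\delta$.
\end{proof}

\begin{lemma}\label{halving}
There exists a lattice $L'\subset V$ of full rank with the following property. Let $u\in L'$ be a positive rational multiple of an element of $\Omega$, with $\|u\|>1$, and let $\mathbf y\in\mathbf V$. Then there exist finitely many $u_i\in L'$ and $\mathbf y_i\in\mathbf V$ such that
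\[
\|2u_i-u\|\le1,\qquad\sum_i\|\mathbf y_i\|\le2^{-k-1}\|\mathbf y\|,\qquad
\langle\mathbf y,u\rangle\in\cC+\sum_i\langle\mathbf y_i,u_i\rangle .
\]
\end{lemma}

\begin{proof}
As $W$ is finite and $\|\varepsilon_{jl}\|\to0$, we can fix an odd $A\ge A_*$ so large that
\[
\|w/A_j\|\le1\quad\text{and}\quad\frac{dC_1}{\delta_0}\,\|\varepsilon_{jl}w^l\|\le2^{-k-1}
\]
for all $w\in W$ and all $j$ and $l$. Let $B:=A_1\cdots A_d$ and $L':=B^{-1}L$.

We apply Lemma \ref{uniform} to $u$, to $\xi:=Bu+2L$, and to the vector $(y_l/b_l)_l$. The norm of this vector is at most $\|\mathbf y\|/\delta_0$ by (\ref{EQA}). We obtain
\[
\langle\mathbf y,u\rangle\in K+\sum_{w\in W\cap\xi}\lambda_w\sum_{l=1}^kb_l\Big(\frac wu\Big)^l,\qquad
\sum_w\lambda_w\le\frac{C_1}{\delta_0}\|\mathbf y\| .
\]
For $w\in W\cap\xi$ and $j\in\{1,\ldots,d\}$, define
\[
u_{j,w}:=\frac12\Big(u-\frac w{A_j}\Big),\qquad
\mathbf y_{j,w}:=\bigl(2^{-l}\lambda_w\varepsilon_{jl}w^l\bigr)_{l=1}^k .
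\]
All $A_j$ are congruent to $1$ modulo $2\cO_K$, and hence so is $B/A_j$. As $w\equiv Bu\pmod{2L}$, we have $Bu-(B/A_j)w\in2L$, that is, $u_{j,w}\in L'$. The two required inequalities hold by the choice of $A$, and $u_{j,w}\ne0$ because $\|u\|>1$. The required relation follows from Lemma \ref{relation}.
\end{proof}

\begin{prop}\label{small}
There exists a finite dimensional subspace $\cW\subset\cB$ with the following property. For each $F\in\cU_{2d}$ there is a sequence $(F_n)$ in $\cW$ such that $F_n\to0$ and $F-F_n\in\cC$ for all $n$.
\end{prop}

\begin{proof}
Let $S$ be the set of $u\in L'$ that belong to $h\Omega$ for some real $h\in[1/\eta,2/\eta]$. It is a bounded subset of a lattice, so it is finite. Its elements are definite of degree $D$. Let $\cW:=\sum_{u\in S}E_k(u)$.

The functions $F$ that have the stated property include the constants and are stable under addition. So we can assume that $F\in E_k(p)$, with $p\in K[t]$ confined of degree at most $2d$. The polynomial
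\[
u_0:=p^2(t^2+4)^{2d-\deg p}
\]
is confined of degree $D$, and $F=v/u_0^k$ for some $v\in V_k$. Choose an integer $M\ge2/\eta$ with $Mu_0\in L'$. Given $n\ge1$, put $h:=2^nM$. Then
\[
F=\langle(0,\ldots,0,h^kv),hu_0\rangle .
\]
Let $m$ be the least integer with $2^{-m}h<2/\eta$. So $m>n$ and $2^{-m}h\ge1/\eta\ge2$.

We apply Lemma \ref{halving} to this expression for $F$, then to each of the resulting terms, and so on for $m$ rounds. To justify this, note that a denominator $u$ which occurs after $i\le m$ rounds satisfies
\[
\|u-2^{-i}hu_0\|\le2^{-1}+\cdots+2^{-i}<1 .
\]
As $2^{-i}h\ge1/\eta$, we have $u\in2^{-i}h\,\Omega$. As $u_0$ is monic and $2^{-i}h\ge2$, we also have $\|u\|>1$. So the lemma applies at each round, and the last denominators belong to $S$.

Collecting terms, we get $F\in\cC+F_n$, where $F_n=\sum_{u\in S}\langle\mathbf y_u,u\rangle\in\cW$ and
\[
\sum_{u\in S}\|\mathbf y_u\|\le2^{-(k+1)m}h^k\|v\|\le2^{-n}M^k\|v\| .
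\]
Hence $F_n\to0$.
\end{proof}

\section{Proofs of the main theorems}\label{S5}

\begin{proof}[Proof of Theorem \ref{thm3}]
Propositions \ref{move} and \ref{degree} give $\cB\subset\cC+\cU_{2d}$. So, by Proposition \ref{small}, for each $F\in\cB$ there exist $F_n\in\cW$ with $F_n\to0$ and $F-F_n\in\cC$. This applies in particular to the elements of $\cW$, and it shows that $\cC\cap\cW$ is dense in $\cW$. From Lemma \ref{cone} (b) we get $\cW\subset\cC$. Thus $\cB\subset\cC+\cW=\cC$.
\end{proof}

We now drop the normalization of Section \ref{S2}. The remaining proofs of this section use only the following properties, which every nonconstant split $f$ has:

\smallskip
(i) We have $\cB\subset\cC_f$.

(ii) The set $\Pi$ of poles of $f$ in $\bbp^1(K)$ is nonempty, and for each real $\sigma$ the set of poles of $f^\sigma$ in $\bbp^1(\bbr)$ is $\sigma(\Pi)$.

\smallskip
For $p\in\Pi$, let $\gamma_p(x):=p+1/x$ if $p\ne\infty$, and let $\gamma_\infty(x):=x$. Let $\beta_px^{e_p}$ be the leading term of $f\circ\gamma_p$ at infinity; so $e_p$ is the order of the pole $p$.

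\begin{prop}\label{poly}
Let $p\in\Pi$, let $\mu\in K^\times$, and let $m$ be a positive even integer. Then each $F\in K[t]$ with leading term $\beta_p\mu^{e_p}t^{e_pm}$ belongs to $\cC$.
\end{prop}

\begin{proof}
Replacing $f$ by $f\circ\gamma_p$, we can assume that $p=\infty$. Let $e:=e_p$, and let $Q$ be the polynomial part of $f$. After the substitution $G=\mu t^mZ$ and division by the leading term of $F$, the equation $Q(G)=F$ has coefficients in $K[[t^{-1}]]$ and reduces to $Z^e=1$. So by Hensel's lemma it has a solution $G\in K((t^{-1}))$ with leading term $\mu t^m$.

Let $q:=(1+t^2)^{em/2}$, and let $v$ be the polynomial part of $qG$. For a positive integer $s$, put $g:=(v+\mu s)/q$. Then $g-G=O(t^{-em})$, hence $Q(g)-F=O(t^{-m})$. So $f(g)-F$ has no pole at infinity.

Let $\sigma$ be real. The polynomial $(v/\mu)^\sigma$ is monic, of even degree greater than $\deg q$. Thus for each $R>0$ we have $(v/\mu)^\sigma+s>Rq$ on $\bbr$ once $s$ is large. So, for large $s$, the function $g^\sigma$ is finite on $\bbr$ and avoids the poles of $f^\sigma$ there. We choose one $s$ that works for all real $\sigma$. Then $F-f(g)\in\cB\subset\cC$, and hence $F\in\cC$.
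\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(a)$\Rightarrow$(b): this follows from (\ref{EQreal}).

(b)$\Rightarrow$(c): let $X:=\{\beta_p\mu^{e_p}\mid p\in\Pi,\ \mu\in K^\times\}$, and let $\Lambda$ be a linear form on $\KR$ that is nonnegative on $X$. By density, $\Lambda(\beta_p\mu^{e_p})\ge0$ for all $\mu\in\KR$. Let $\mu$ be supported at a single place. At a complex place, $\beta_p\mu^{e_p}$ takes all complex values. At a real place $\sigma$, by (b) and (ii), $f^\sigma$ tends to $+\infty$ on one side of some point of $\sigma(\Pi)$, and to $-\infty$ on one side of some point of $\sigma(\Pi)$. So $\sigma(\beta_p)\mu^{e_p}$ takes both signs as $p$ and $\mu$ vary. Hence $\Lambda=0$.

Fix $x_0\in X$. By Lemma \ref{cone} (b) we have $x_0+\sum_i\lambda_ix_i=0$ for some $x_i\in X$ and $\lambda_i\in\bbq_{\ge0}$. With $M:=2\prod_{p\in\Pi}e_p$, Proposition \ref{poly} gives
\[
t=(x_0t^M+t)+\sum_i\lambda_ix_it^M\in\cC .
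\]
Clearing denominators and repeating summands, we obtain an identity $\sum_{i=1}^Nf(g_i)=\nu(t-c)$, with $\nu$ a positive integer and $c\in K$. It remains to substitute $c+t/\nu$ for $t$.

(c)$\Rightarrow$(a): the identity can be specialized at all but finitely many $t\in K$. Each element of $K$ is a sum of two such values of $t$, so $2Nf(K)=K$. This implication holds for every nonconstant $f\in K(x)$.
\end{proof}

For Theorem \ref{thm2} we need the following classical result of Siegel \cite{Sie21}. A short proof is given in \cite[Theorems 2 and 3, and the proof of Corollary 3.2]{Ell13}.

\begin{theorem}\label{Siegel}
For each integer $M\ge1$ there exists $s$ such that every totally positive element of $K$ has the form $t_1^M+\cdots+t_s^M$ with $t_1,\ldots,t_s\in K$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $p\in\Pi$, and let $\beta:=\beta_p$ and $M:=2e_p$. By Proposition \ref{poly} there is an identity
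\begin{equation}\label{EQpower}
\sum_{i=1}^{N_0}f(g_i(t))=\nu\beta t^M+c_0,
\end{equation}
with $\nu$ a positive integer and $c_0\in K$. It can be specialized at all $t$ outside a finite set $Z\subset K$. We call $t^M$ a \emph{good power} if $t\in K\setminus Z$.

We first get around the set $Z$. Choose an integer $H$ such that $z+iH\notin Z$ for all $z\in Z$ and $1\le i\le M+1$. For $z\in Z$ we have
\[
\sum_{i=0}^{M+1}(-1)^i\binom{M+1}i(z+iH)^M=0 .
\]
Let $\kappa_z$ be the sum of the terms with $i$ even and positive. Then $\kappa_z$ is a sum of $2^M-1$ good powers, and $z^M+\kappa_z$ is a sum of $2^M$ good powers. Let $s$ be as in Theorem \ref{Siegel}, and let $\kappa:=s\sum_{z\in Z}\kappa_z$. Given a totally positive $y$, we write $y/\nu=t_1^M+\cdots+t_s^M$ and combine each $t_i^M$ for which $t_i\in Z$ with one copy of $\kappa_{t_i}$. This shows that $y/\nu+\kappa$ is a sum of exactly $s':=s+s|Z|(2^M-1)$ good powers. Put $N_1:=s'N_0$ and $c_1:=s'c_0+\nu\beta\kappa$. By (\ref{EQpower}),
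\begin{equation}\label{EQorthant}
c_1+\beta y\in N_1f(K)\quad\text{for all totally positive }y\in K .
\end{equation}

Let $N:=N_1+1$. Choose $C$ larger than $|\sigma(c_1)|+N_1|a|$ whenever $\sigma$ is real and $a$ is a finite member of $\{\inf f^\sigma,\sup f^\sigma\}$. If $n$ and $c$ are as in the theorem, then
\[
\inf f^\sigma<\frac{\sigma(c-c_1)}{n-N_1}<\sup f^\sigma
\]
for all real $\sigma$. So the function $\sigma(c-c_1)-(n-N_1)f^\sigma$ has the sign of $\sigma(\beta)$ on a nonempty open subset of $\bbr$. As $K$ is dense in $\KR$, there exists $x\in K$, not a pole of $f$, such that
\[
y:=\beta^{-1}\bigl(c-c_1-(n-N_1)f(x)\bigr)
\]
is totally positive. From (\ref{EQorthant}) we get $c\in nf(K)$.
\end{proof}

\begin{example}\label{EX1}
Let $K=\bbq$. By Corollary \ref{cor1}, the values of each of the functions
\[
x^2+\frac1x,\qquad\frac1x+\frac1{x-1}+\frac1{x-3}+\frac1{x-7},\qquad x^4+\frac1{x^4}+\frac1{x-1}
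\]
form a base. For $f=x^2+x^{-2}$, every element of $nf(\bbq)$ is at least $2n$, and by Theorem \ref{thm2} this set contains all rational $c\ge2n+C$ when $n$ is large. For $f=(x^2-2)^2$, the number $c=0$ satisfies (\ref{EQreal}) but lies in no $nf(\bbq)$. So in general we cannot take $C=0$ in Theorem \ref{thm2}.
\end{example}

\section{The case of a conjugate pair of poles}\label{S6}

Suppose that $f$ has a pole $p\in\bbp^1(K)$ and exactly two poles $\alpha,\bar\alpha$ outside $\bbp^1(K)$. Then $K':=K(\alpha)$ is a quadratic extension of $K$, and we denote its nontrivial automorphism by a bar. Write $f=f_1+f_2$ in $K(x)$, where $f_1$ is split and $f_2$ has poles only at $\alpha$ and $\bar\alpha$, of order $e$. With $z:=(x-\bar\alpha)/(x-\alpha)$ we have
\[
f_2=\sum_{l=-e}^e\theta_lz^l,\qquad\theta_l\in K' .
\]
Let $T:=\{\tau\in K'\mid\tau\bar\tau=1\}$. For $\tau\in T$, let $\phi_\tau$ be the fractional linear transformation with $z\circ\phi_\tau=\tau z$. As $\bar z=1/z$, it is defined over $K$.

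\begin{proof}[Proof of Theorem \ref{thm4}]
(a) Property (ii) of Section \ref{S5} holds because $K'$ is totally imaginary. So it suffices to prove property (i).

Let $\mathbf T:=\{\tau\in K'_\bbr\mid\tau\bar\tau=1\}$. It is a product of circle groups and copies of $\bbc^\times$. Its elements are the quotients $y/\bar y$ with $y$ a unit of $K'_\bbr$, so $T$ is dense in $\mathbf T$. Let $T'$ be the set of $\tau\in T$ for which $\phi_\tau(p)$ is not a pole of $f_1$. As $z(p)\notin\{0,\infty\}$, the set $T\setminus T'$ is finite. Hence $T'$ is also dense in $\mathbf T$.

Let $E$ be the $\bbq$-span in $K(x)/K$ of the functions $f_2\circ\phi_\tau=\sum_l\theta_l\tau^lz^l$ with $\tau\in T$. It is finite dimensional, and the same formula defines a continuous map $\psi:\mathbf T\to E_\bbr$. Choose $\zeta\in\mathbf T$ whose components in $K'_\bbr$ are all primitive $(e+1)$th roots of unity. Then $\sum_{i=0}^e\psi(\tau\zeta^i)=0$ for all $\tau\in\mathbf T$. A linear form that is nonnegative on $\psi(T')$ is nonnegative on $\psi(\mathbf T)$. By this relation it vanishes on $\psi(\mathbf T)$, so it is zero.

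By Lemma \ref{cone} (b), there exist $\tau_i\in T'$ and $\lambda_i\in\bbq_{\ge0}$ such that $f_2+\sum_i\lambda_if_2\circ\phi_{\tau_i}$ is constant. Therefore
\[
\tilde f:=f+\sum_i\lambda_if\circ\phi_{\tau_i}
\]
is split. It has a pole at $p$, so it is nonconstant. Theorem \ref{thm3} gives $\cB\subset\cC_{\tilde f}\subset\cC_f$.

(b) If $f$ has no pole in $\bbp^1(K)$, then its denominator is an irreducible cubic. By the Chebotarev density theorem, this cubic has no root in some nonarchimedean completion $K_{\mathfrak p}$. So $f$ is bounded on the compact set $\bbp^1(K_{\mathfrak p})$, and $f(K)$ is not a base.

If $f$ is split, then it has a pole of odd order, and Corollary \ref{cor1} applies.

In the remaining case, $f$ has one simple pole $p\in\bbp^1(K)$ and two simple conjugate poles. So $e=1$ and $f_2+f_2\circ\phi_{-1}$ is constant. As $\phi_{-1}(p)\ne p$, the function $f+f\circ\phi_{-1}$ is split and has two simple poles. It therefore satisfies statement (c) of Theorem \ref{thm1}. Hence so does $f$, and $f(K)$ is a base.
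\end{proof}

\section{Open Problems}\label{S7}

\noindent
{\bf Problem 1.} Decide whether the local obstructions of the introduction are the only ones when $f$ is not split (cf.\ \cite{Poo04} and \cite{IL20}). For instance, do the rational values of $x+1/(x^3-2)$ form a base of $\bbq$? The proof of Lemma \ref{halving} does not extend to such functions, as the polynomials $u-w/A_j$ are no longer defined over $K$.

\smallskip\noindent
{\bf Problem 2.} Let $f$ be split. Is it true that, for all large $n$, the set $nf(K)$ contains each $c\in K$ for which all the Inequalities (\ref{EQreal}) are strict?

\smallskip\noindent
{\bf Problem 3.} Our proofs give no explicit value of $N$ in Theorems \ref{thm1} and \ref{thm2}. Decide whether $N$ can be bounded in terms of $\deg f$ and $K$ alone.

\begin{thebibliography}{Kam21}

\bibitem[Bec79]{Bec79} Becker, E.: Summen $n$-ter Potenzen in K\"orpern, {\it J. Reine Angew. Math.} {\bf 307/308} (1979), 8--30.

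\bibitem[Ell13]{Ell13} Ellison, W.: Waring's problem for fields, {\it Acta Arith.} {\bf 159} (2013), 315--330; arXiv:1303.4818.

\bibitem[Hil09]{Hil09} Hilbert, D.: Beweis f\"ur die Darstellbarkeit der ganzen Zahlen durch eine feste Anzahl $n$-ter Potenzen (Waringsches Problem), {\it Math. Ann.} {\bf 67} (1909), 281--300.

\bibitem[IL20]{IL20} Im, B.-H.; Larsen, M.: Waring's problem for rational functions in one variable, {\it Q. J. Math.} {\bf 71} (2020), 439--449; arXiv:1801.06770.

\bibitem[Kam21]{Kam21} Kamke, E.: Verallgemeinerungen des Waring-Hilbertschen Satzes, {\it Math. Ann.} {\bf 83} (1921), 85--112.

\bibitem[Poo04]{Poo04} Poonen, B.: Sums of values of a rational function, {\it Acta Arith.} {\bf 112} (2004), no. 4, 333--343.

\bibitem[Sie21]{Sie21} Siegel, C. L.: Darstellung total positiver Zahlen durch Quadrate, {\it Math. Z.} {\bf 11} (1921), 246--275.

\end{thebibliography}
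\end{document}
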